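\documentclass[twoside,12pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\subjclass[2020]{35Q31; 35B25; 76N10}
\keywords{Damped Euler system; Euler-Maxwell system; Relaxation limit; Convergence rate; Ill-prepared data}

\begin{document}

\title[A short proof of global relaxation rates]{A short proof of the global convergence rates in the relaxation limits of the Euler and Euler-Maxwell systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

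\begin{abstract}
We give a short proof of the global-in-time error estimates of Crin-Barat, Peng and Shou for the diffusive relaxation limit of the damped Euler system in $\R^d$. For ill-prepared data, the rate $\mathcal O(\eps)$ for the density follows from one identity, obtained by testing the momentum equation with the gradient of the density error. This step needs no stream function, damped mode or initial layer, and it is the same in all dimensions. The rate for the momentum is a consequence. The same estimates give the rate $\mathcal O(\eps^2)$ for well-prepared data and, with one further estimate on the electromagnetic field, the rate $\mathcal O(\eps)$ for the Euler-Maxwell system. The solutions have to be uniformly bounded, but not small.
\end{abstract}

\maketitle

\section{Introduction}

In a flow dominated by friction, inertia matters only for a short time. After that the momentum follows the force, and the density diffuses. This paper concerns the accuracy of that description, uniformly in time, for a damped gas and for a plasma. The error estimates in question were established by Crin-Barat, Peng and Shou in \cite{CBPS}. Our purpose is to prove them more simply.

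\subsection{The damped Euler system}
Let $\eps\in(0,1]$ be the relaxation time. In the slow time variable, the density $\rho^\eps>0$, the velocity $u^\eps$ and the momentum $q^\eps=\rho^\eps u^\eps$ of the gas solve
\begin{equation}\label{E}
\begin{cases}
\pa_t\rho^\eps+\dive q^\eps=0,\\
\eps^2\pa_tq^\eps+\eps^2\dive(q^\eps\otimes u^\eps)+\na p(\rho^\eps)+q^\eps=0
\end{cases}
\end{equation}
in $\R^+\times\R^d$. The pressure $p$ is smooth on $(0,\infty)$, and $p'(1)>0$. Setting $\eps=0$ gives Darcy's law and the filtration equation:
\begin{equation}\label{P}
\pa_t\rho^*+\dive q^*=0,\qquad q^*=-\na p(\rho^*).
\end{equation}
Initial values carry the subscript $0$. Ill-prepared data need not obey Darcy's law, and $q_0^\eps$ may be of size $\eps^{-1}$. The momentum then contains the initial layer
\[
q_I^\eps(t,x):=e^{-t/\eps^2}q_0^\eps(x).
\]

\subsection{The Euler-Maxwell system}
For $d=3$ and in the same scaling, the plasma is described by
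\begin{equation}\label{EM}
\begin{cases}
\pa_t\rho^\eps+\dive q^\eps=0,\\
\eps^2\pa_tq^\eps+\eps^2\dive(q^\eps\otimes u^\eps)+\na p(\rho^\eps)+q^\eps=-\rho^\eps E^\eps-\eps q^\eps\times B^\eps,\\
\eps\pa_tE^\eps-\na\times B^\eps=\eps q^\eps,\qquad \eps\pa_tB^\eps+\na\times E^\eps=0,\\
\dive E^\eps=1-\rho^\eps,\qquad \dive B^\eps=0,
\end{cases}
\end{equation}
where the magnetic field tends to a constant $B^e\in\R^3$ at infinity. With $\Lambda^{-2}=(-\Delta)^{-1}$, the formal limit is the drift-diffusion system
\begin{equation}\label{DD}
\pa_t\rho^*+\dive q^*=0,\qquad q^*=-\na p(\rho^*)-\rho^*E^*,\qquad E^*=\na\Lambda^{-2}(\rho^*-1).
\end{equation}

\subsection{Literature on the damped Euler equations}
In one dimension, Marcati and Milani in \cite{MM} justified Darcy's law, and Junca and Rascle in \cite{JR} obtained a convergence rate for isothermal flows by means of a stream function. In several dimensions, Coulombel, Goudon and Lin in \cite{CG,LC} constructed small solutions with bounds independent of $\eps$ and passed to the limit by compactness. Crin-Barat and Danchin in \cite{CBD} proved a global rate in critical Besov spaces. Their tools are a Littlewood-Paley decomposition and the damped mode, which measures the defect in Darcy's law. Peng in \cite{Pe} treated large isothermal solutions. The Sobolev estimates for a general pressure are those of \cite{CBPS}.

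Two recent papers on large solutions of the isothermal Euler-Poisson system are the closest to ours in method. Peng, Shou and Xu in \cite{PSX} first estimate the Darcy defect with its initial layer removed. They then insert it in a parabolic equation for the density error, where the layer is controlled by its integrability in time. Choi and Jung in \cite{CJ} work on the torus with the corrected density $\rho^\eps-\eps^2\dive q^\eps$, and estimate the momentum after removing a layer that solves a damped heat equation. In both papers the pressure is linear and the dimension is restricted.

\subsection{Literature on the Euler-Maxwell system}
Hajjej and Peng in \cite{HP} obtained local-in-time rates by an asymptotic expansion. Wasiolek in \cite{W} proved global bounds uniform in $\eps$. Global rates are due to Li, Peng and Zhao \cite{LPZ} on the torus, to Crin-Barat, Peng, Shou and Xu \cite{CBPSX} in Besov spaces on $\R^3$, and to \cite{CBPS} in Sobolev spaces on $\R^3$.

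\subsection{Aims of the paper}
The proof in \cite{CBPS} of the main estimate for \eqref{E} has three parts: a stream function estimate, a low-order estimate and a high-order estimate. Each of the last two couples a symmetric energy inequality with a cross inequality, and treats the pressure by cases in the dimension. For \eqref{EM}, a full first-order expansion is constructed as well. In both systems, the Sobolev estimate of the density error is tied to that of the momentum error and to its initial layer. \emph{Can the density error be estimated on its own?}

We show that it can. One inequality, Lemma \ref{key}, gives both density estimates for \eqref{E}. It requires no preliminary bound on the Darcy defect, which is the first step of \cite{PSX}. The momentum is estimated afterwards, and nothing is fed back. The other two theorems of \cite{CBPS} reduce to the same lemma.

The ingredients have precedents. The multiplier in Lemma \ref{key} is the classical one for damped wave equations. In $\dot H^{-1}$, the lemma is essentially the stream function computation of \cite{JR,CBPS}, and its functional is the modified density energy used in \cite{CJ} for a linear pressure. The pairing of $H^{m-2}$ with $H^m$ in Lemma \ref{mom} comes from \cite{CBPS}, and the unknown $Z$ of Section \ref{s5} is the damped mode of \cite{CBD}. In Section \ref{s6}, the use of the electric error as a stream function goes back to \cite{LPZ}, the corrector $B_1$ is that of \cite{CBPS} (see also \cite{CBPSX}), and the cross term for the magnetic field is standard \cite{UWK}. Our contribution is to observe that Lemma \ref{key} closes by itself at the top regularity, for a general pressure and in every dimension, and to derive the three theorems from it.

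\section{Main results}

Throughout, $m\ge[\frac d2]+2$ is an integer, and $L^k(X)$ stands for $L^k(\R^+;X)$. We fix a number $M>0$ and a compact interval $I\subset(0,\infty)$, with $1$ in its interior, on which $p'\ge c_0>0$.

\subsection{The Euler system}
We consider solutions such that $\rho^\eps$ and $\rho^*$ take values in $I$, the functions $\rho^\eps-1$, $q^\eps$, $\rho^*-1$ belong to $C(\R^+;H^m)$, and
\begin{equation}\label{A}
\begin{aligned}
&\|(\rho^\eps-1,\eps q^\eps)\|_{L^\infty(H^m)}+\|\na\rho^\eps\|_{L^2(H^{m-1})}+\|(u^\eps,q^\eps)\|_{L^2(H^m)}\le M,\\
&\|\rho^*-1\|_{L^\infty(H^m)}+\|\na\rho^*\|_{L^2(H^m)}\le M.
\end{aligned}
\end{equation}
We refer to this whole set of conditions as \eqref{A}. It holds for small data, by \cite{CG,LC} and classical parabolic theory.

\begin{prop}\label{ex1}
There is $\delta>0$, independent of $\eps$, such that if $\|(\rho_0^\eps-1,\eps u_0^\eps)\|_{H^m}\le\delta$ and $\|\rho_0^*-1\|_{H^m}\le\delta$, then \eqref{E} and \eqref{P} have unique global classical solutions, and these satisfy \eqref{A}.
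\end{prop}

Theorems 2.1 and 2.2 of \cite{CBPS} are stated for these solutions, so they are contained in the next two theorems. Our proofs use only \eqref{A}.

\begin{theorem}\label{T1}
Let $d\ge1$, and let $(\rho^\eps,q^\eps)$ and $(\rho^*,q^*)$ be solutions of \eqref{E} and \eqref{P} satisfying \eqref{A}. Then
\begin{align}
\|\rho^\eps-\rho^*\|_{L^\infty(H^{m-1})}+\|\na(\rho^\eps-\rho^*)\|_{L^2(H^{m-1})}&\le C\big(\|\rho_0^\eps-\rho_0^*\|_{H^{m-1}}+\eps\big),\label{r1}\\
\|q^\eps-q^*-q_I^\eps\|_{L^2(H^{m-1})}&\le C\big(\|\rho_0^\eps-\rho_0^*\|_{H^{m-1}}+\eps\big).\label{r2}
\end{align}
If moreover $\rho_0^\eps-\rho_0^*\in\dot H^{-1}$, then
\begin{equation}\label{r3}
\|\rho^\eps-\rho^*\|_{L^2(L^2)}\le C\big(\|\rho_0^\eps-\rho_0^*\|_{\dot H^{-1}}+\eps\big).
\end{equation}
The constant $C$ depends only on $d,m,p,I$ and $M$.
\end{theorem}

For well-prepared data, the next term of the expansion is the solution of the linear parabolic problem
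\begin{equation}\label{lin}
\pa_t\rho_1+\dive q_1=0,\qquad q_1=-\na\big(p'(\rho^*)\rho_1\big),\qquad \rho_1|_{t=0}=\rho_{1,0}.
\end{equation}

\begin{theorem}\label{T2}
In the setting of Theorem \ref{T1}, let $q_0^*=-\na p(\rho_0^*)$ and suppose that
\begin{equation}\label{wp}
\|\rho_{1,0}\|_{H^m}\le M,\quad
\|\rho_0^\eps-\rho_0^*-\eps\rho_{1,0}\|_{H^{m-2}}\le M\eps^2,\quad
\|q_0^\eps-q_0^*\|_{H^{m-1}}\le M\eps.
\end{equation}
Then, with $C$ depending on the same quantities,
\begin{align}
\|\rho^\eps-\rho^*-\eps\rho_1\|_{L^\infty(H^{m-2})}+\|\na(\rho^\eps-\rho^*-\eps\rho_1)\|_{L^2(H^{m-2})}&\le C\eps^2,\label{w1}\\
\|q^\eps-q^*-\eps q_1\|_{L^2(H^{m-2})}&\le C\eps^2,\label{w2}\\
\|q^\eps-q^*\|_{L^2(H^{m-2})}+\|q^\eps-q^*-\eps q_1\|_{L^\infty(H^{m-2})}&\le C\eps.\label{w3}
\end{align}
\end{theorem}

\subsection{Strategy of proof for the Euler system}
Set $r=\rho^\eps-\rho^*$ and test the difference of the momentum equations with $\na r$. The pressure gives the dissipation of $\na r$. In \cite{CBPS}, the friction term $\la q^\eps-q^*,\na r\ra$ is bounded by Young's inequality, which is why the momentum error has to be estimated at the same time. By the conservation of mass, however,
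\[
\la q^\eps-q^*,\na r\ra=\frac12\frac{d}{dt}\|r\|^2
\]
in any translation-invariant inner product. This supplies the energy. We leave the inertial term $\eps^2\pa_tq^\eps$ unexpanded and integrate it by parts once in time. The new time integral carries a factor $\eps^2$ and involves only $\dive q^\eps$ and $\dive q^*$, which are bounded by \eqref{A}. Taking the inner product of $H^{m-1}$ gives \eqref{r1}, and taking that of $\dot H^{-1}$ gives \eqref{r3}.

\subsection{The Euler-Maxwell system}
Let $d=3$. Besides \eqref{A}, we ask that $(E^\eps,B^\eps-B^e)\in C(\R^+;H^m)$ and
\begin{equation}\label{B}
\|(E^\eps,B^\eps-B^e)\|_{L^\infty(H^m)}+\|E^\eps\|_{L^2(H^{m-1})}+\|\rho^*-1\|_{L^2(L^2)}\le M.
\end{equation}
Again this holds for small data, by \cite{W} and classical parabolic theory.

\begin{prop}\label{ex2}
There is $\delta>0$, independent of $\eps$, with the following property. If $\dive E_0^\eps=1-\rho_0^\eps$, $\dive B_0^\eps=0$, and the $H^m$ norms of $(\rho_0^\eps-1,\eps u_0^\eps,E_0^\eps,B_0^\eps-B^e)$ and $\rho_0^*-1$ are at most $\delta$, then \eqref{EM} and \eqref{DD} have unique global classical solutions, and these satisfy \eqref{A} and \eqref{B}.
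\end{prop}

These are the solutions considered in \cite[Theorem 2.3]{CBPS}. There the last term of \eqref{B} appears as a norm of $\na E^*$.

\begin{theorem}\label{T3}
Let $(\rho^\eps,q^\eps,E^\eps,B^\eps)$ and $(\rho^*,q^*,E^*)$ be solutions of \eqref{EM} and \eqref{DD} satisfying \eqref{A} and \eqref{B}, with $\rho_0^*-1\in\dot H^{-1}$. Then
\begin{equation}\label{rEM}
\begin{aligned}
&\|(\rho^\eps-\rho^*,E^\eps-E^*,B^\eps-B^e)\|_{L^\infty(H^{m-1})}+\|\rho^\eps-\rho^*\|_{L^2(H^m)}\\
&\quad+\|E^\eps-E^*\|_{L^2(H^{m-1})}+\|\na B^\eps\|_{L^2(H^{m-2})}+\|q^\eps-q^*-q_I^\eps\|_{L^2(H^{m-1})}\\
&\le C\big(\|(\rho_0^\eps-\rho_0^*,E_0^\eps-E_0^*,B_0^\eps-B^e)\|_{H^{m-1}}+\eps\big),
\end{aligned}
\end{equation}
where $C$ depends only on $m,p,I,M,|B^e|$ and $\|\rho_0^*-1\|_{\dot H^{-1}}$.
\end{theorem}

\begin{remark}
The statements are slightly stronger than those of \cite{CBPS}. The momentum in \eqref{rEM} is estimated in $H^{m-1}$ rather than $H^{m-2}$, and $M$ need not be small. We make no claim about the existence of large solutions.
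\end{remark}

\subsection{Strategy of proof for the Euler-Maxwell system}
We test the momentum equation with $E^\eps-E^*$. The friction term then produces the electromagnetic energy, once the magnetic field has been corrected by a term $\eps B_1$ that is explicit and quadratic in $E^*$. No other profile is needed. After this step the Lorentz force is a known source, and the estimates for the Euler system apply.

\section{Preliminaries}

Constants $C$ depend only on the quantities listed in the theorem being proved. For an integer $s\ge0$ we write
\[
\la f,g\ra_s=\sum_{|\alpha|\le s}\int\pa^\alpha f\cdot\pa^\alpha g\,dx,\qquad
\la f,g\ra_{\dot H^{-1}}=\int|\xi|^{-2}\hat f\cdot\overline{\hat g}\,d\xi,
\]
with the unitary Fourier transform, and $\|f\|_s$ for the corresponding norm of $H^s$. For $\cH=H^s$ or $\cH=\dot H^{-1}$, we set
\[
\|f\|_{X(\cH)}=\|f\|_{L^\infty(\cH)}+\|\na f\|_{L^2(\cH)},\qquad X^s=X(H^s).
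\]
Plancherel's theorem gives
\begin{equation}\label{dual}
|\la f,g\ra_{m-1}|\le C\|f\|_{m-2}\|g\|_m,\qquad
\|\dive V\|_{m-1}+\|\dive V\|_{\dot H^{-1}}\le C\|V\|_m.
\end{equation}
We recall the Sobolev product inequality and Moser's composition inequality; see \cite{Ma}.

\begin{lemma}\label{std}
{\rm(i)} If $s_1,s_2\ge0$ are integers with $s_1+s_2>\frac d2$, then $\|fg\|_0\le C\|f\|_{s_1}\|g\|_{s_2}$. In particular, $\|fg\|_s\le C\|f\|_k\|g\|_s$ for $0\le s\le k$ and $k>\frac d2$.

{\rm(ii)} If $\Phi$ is smooth on $I^2$, $V$ takes values in $I^2$, and $V-(1,1)\in H^k$ with $k\ge1$, then $\|\na^k\Phi(V)\|_0\le C\|\na^kV\|_0$.
\end{lemma}

We call \emph{coefficient} a function $a=\Phi(\rho^\eps,\rho^*)$ with $\Phi$ smooth on $I^2$. In what follows, $\Phi$ is always determined by $p$.

\begin{lemma}\label{coef}
Assume \eqref{A}. Let $a$ be a coefficient and $0\le s\le m-1$. Then $\|\na a\|_{L^2(H^{m-1})}\le C$, and
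\begin{equation}\label{prod}
\|af\|_k\le C\|f\|_k\quad(0\le k\le m),\qquad \|\na(af)\|_{L^2(H^s)}\le C\|f\|_{X^s}.
\end{equation}
If $a\ge c_0$, then also
\begin{align}
\la\na(af),\na f\ra_s&\ge c_0\|\na f\|_s^2-C\|\na a\|_{m-1}\|f\|_s\|\na f\|_s,\label{G1}\\
\la af,f\ra_{s+1}&\ge c_0\|f\|_{s+1}^2-C\|\na a\|_{m-1}\|f\|_s\|f\|_{s+1}.\label{G2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{A} and Lemma \ref{std}(ii), $a-\Phi(1,1)$ is bounded in $L^\infty(H^m)$ and $\na a$ is bounded in $L^2(H^{m-1})$. The first inequality in \eqref{prod} follows. The three others are consequences of
\[
\|\pa^\alpha(af)-a\,\pa^\alpha f\|_0\le C\|\na a\|_{m-1}\|f\|_s,\qquad |\alpha|\le s+1.
\]
To prove this, expand the difference into terms $\pa^\beta a\,\pa^\gamma f$ with $\beta+\gamma=\alpha$ and $\beta\ne0$. Lemma \ref{std}(i) applies to each of them with $s_1=m-|\beta|$ and $s_2=s-|\gamma|$, because $s_1+s_2\ge m-1>\frac d2$.
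\end{proof}

\section{The Euler system (I): Proof of Theorem \ref{T1}}\label{s4}

\subsection{The error equations}
From now on we drop the superscript $\eps$. Set
\[
r=\rho-\rho^*,\qquad J=q-q^*,\qquad c=\int_0^1p'(\rho^*+\theta r)\,d\theta.
\]
Then $c\ge c_0$ is a coefficient, and $p(\rho)-p(\rho^*)=cr$. Subtracting \eqref{P} from \eqref{E}, we obtain
\begin{equation}\label{err}
\pa_tr+\dive J=0,\qquad \eps^2\pa_tq+J+\na(cr)=F,
\end{equation}
with $F=-\eps^2\dive(q\otimes u)$. By \eqref{A} and \eqref{dual},
\begin{equation}\label{F}
\|F\|_{L^2(H^{m-1})}+\|F\|_{L^2(\dot H^{-1})}\le C\eps\,\|\eps q\|_{L^\infty(H^m)}\|u\|_{L^2(H^m)}\le C\eps.
\end{equation}
Since $q^*=-\na p(\rho^*)$ and $\pa_tq^*=\na(p'(\rho^*)\dive q^*)$, we also have
\begin{equation}\label{qs}
\|q^*\|_{L^\infty(H^{m-1})}+\|q^*\|_{L^2(H^m)}+\|\pa_tq^*\|_{L^2(H^{m-2})}\le C.
\end{equation}

\subsection{Estimate of the density}

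\begin{lemma}\label{key}
Let $\cH$ be $\dot H^{-1}$ or $H^s$ with $0\le s\le m-1$, and let $a\ge c_0$ be a coefficient. Suppose that $f,v\in C(\R^+;L^2)$ and $W,G\in L^2_{\rm loc}(\R^+;L^2)$ satisfy
\[
\pa_tf+\dive W=0,\qquad \eps^2\pa_tv+W+\na(af)=G,
\]
and that the $X(\cH)$ norm of $f$ is finite on bounded time intervals. Then $\|f\|_{X(\cH)}^2\le CK$, where
\[
K=\|f(0)\|_\cH^2+\|G\|_{L^2(\cH)}^2+\eps^4\|\dive v\|_{L^\infty(\cH)}^2+\eps^2\|\dive v\|_{L^2(\cH)}\|\dive W\|_{L^2(\cH)}.
\]
When $v=0$, the last two terms are omitted.
\end{lemma}

\begin{proof}
We may assume $K<\infty$. Unmarked products and norms are those of $\cH$. The first equation gives
\[
\la W,\na f\ra=\frac12\frac d{dt}\|f\|^2,\qquad
\la\pa_tv,\na f\ra=-\frac d{dt}\la\dive v,f\ra-\la\dive v,\dive W\ra.
\]
Testing the second equation with $\na f$, we therefore get
\begin{equation}\label{id}
\frac d{dt}\Big(\frac12\|f\|^2-\eps^2\la\dive v,f\ra\Big)+\la\na(af),\na f\ra
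=\la G,\na f\ra+\eps^2\la\dive v,\dive W\ra.
\end{equation}
To justify this, restrict both equations to the frequencies $1/n\le|\xi|\le n$, integrate the resulting identity in time, and let $n\to\infty$. Every term converges by our assumptions.

For $\cH=H^s$, the term $\la\na(af),\na f\ra$ is bounded below by \eqref{G1}. For $\cH=\dot H^{-1}$, it equals $\int af^2\,dx\ge c_0\|\na f\|^2$. In both cases, integration of \eqref{id} and Young's inequality yield
\[
\|f(t)\|^2+\int_0^t\|\na f\|^2\,d\tau\le CK+C\int_0^t\|\na a\|_{m-1}^2\|f\|^2\,d\tau.
\]
Since $\|\na a\|_{L^2(H^{m-1})}\le C$, Gr\"onwall's lemma concludes the proof.
\end{proof}

We apply the lemma to \eqref{err}, with $(f,v,W,G,a)=(r,q,J,F,c)$ and $\cH=H^{m-1}$ or $\dot H^{-1}$. The local finiteness condition holds because $r\in C(\R^+;H^m)$ and $r(t)=r(0)-\dive\int_0^tJ\,d\tau$. By \eqref{A}, \eqref{dual} and \eqref{qs}, the last two terms of $K$ are at most $C\eps^2$. Hence
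\begin{equation}\label{dens}
\|r\|_{X(\cH)}\le C\big(\|r(0)\|_\cH+\|F\|_{L^2(\cH)}+\eps\big).
\end{equation}
With \eqref{F}, this proves \eqref{r1}. It also proves \eqref{r3}, since $\|\na r\|_{\dot H^{-1}}=\|r\|_{L^2}$.

\subsection{Estimate of the momentum}

\begin{lemma}\label{mom}
If \eqref{A}, \eqref{err} and \eqref{qs} hold, then $j=q-q^*-q_I$ satisfies
\[
\|j\|_{L^2(H^{m-1})}+\eps\|j\|_{L^\infty(H^{m-1})}\le C\big(\|r\|_{X^{m-1}}+\|F\|_{L^2(H^{m-1})}+\eps\big).
\]
\end{lemma}

\begin{proof}
We have $\|q_I\|_{L^2(H^m)}\le\eps\|q_0\|_m\le M$, so that $\|j\|_{L^2(H^m)}\le C$. Moreover,
\[
\eps^2\pa_tj+j=F-\na(cr)-\eps^2\pa_tq^*,\qquad j(0)=-q^*(0).
\]
Testing with $j$ in $H^{m-1}$ (with the same frequency cutoff) and using \eqref{dual}, we find
\[
\eps^2\frac d{dt}\|j\|_{m-1}^2+\|j\|_{m-1}^2\le\|F-\na(cr)\|_{m-1}^2+C\eps^2\|\pa_tq^*\|_{m-2}\|j\|_m.
\]
It remains to integrate in time and use \eqref{prod} and \eqref{qs}.
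\end{proof}

Estimate \eqref{r2} follows from this lemma, \eqref{r1} and \eqref{F}. Theorem \ref{T1} is proved. \qed

\section{The Euler system (II): Proof of Theorem \ref{T2}}\label{s5}

\subsection{First-order bounds}
By \eqref{prod} and \eqref{G1}, the form $\la\na(p'(\rho^*)f),\na g\ra_{m-1}$ is bounded on $H^m$ and coercive up to a multiple of $\|f\|_{m-1}^2$, uniformly in time. Lions' theorem for such forms \cite[Chapter 3]{LM} gives a unique solution of \eqref{lin} in $C(\R^+;H^{m-1})\cap L^2_{\rm loc}(\R^+;H^m)$. Lemma \ref{key} with $v=G=0$ and \eqref{prod} show that
\begin{equation}\label{rho1}
\|\rho_1\|_{X^{m-1}}+\|q_1\|_{L^2(H^{m-1})}+\|q_1\|_{L^\infty(H^{m-2})}\le C.
\end{equation}

The function $r(0)-\eps\rho_{1,0}$ is $\mathcal O(\eps^2)$ in $H^{m-2}$ and bounded in $H^m$. By \eqref{dual}, it is $\mathcal O(\eps)$ in $H^{m-1}$, and so is $r(0)$. Also $\|q_0\|_{m-1}\le C$ by \eqref{wp}. Theorem \ref{T1} and Lemma \ref{mom}, with $q=j+q^*+q_I$, now give
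\begin{equation}\label{first}
\|r\|_{X^{m-1}}\le C\eps,\qquad \|q\|_{L^\infty(H^{m-1})}\le C.
\end{equation}

\subsection{Second-order estimates}
The unknown $Z=q+\na p(\rho)=J+\na(cr)$ solves
\[
\eps^2\pa_tZ+Z=-\eps^2\dive(q\otimes u)-\eps^2\na\big(p'(\rho)\dive q\big).
\]
By \eqref{A} and \eqref{first}, the right-hand side is $\mathcal O(\eps^2)$ in $L^2(H^{m-2})$. By \eqref{wp} and \eqref{first}, $\|Z(0)\|_{m-2}\le C\eps$. Testing with $Z$ in $H^{m-2}$, we obtain
\begin{equation}\label{Z}
\|Z\|_{L^2(H^{m-2})}+\eps\|Z\|_{L^\infty(H^{m-2})}\le C\eps^2.
\end{equation}

Taylor's formula reads $cr=p'(\rho^*)r+br^2$, with the coefficient
\[
b=\int_0^1(1-\theta)p''(\rho^*+\theta r)\,d\theta.
\]
Thus $f=r-\eps\rho_1$ and $W=J-\eps q_1$ satisfy
\[
\pa_tf+\dive W=0,\qquad W+\na\big(p'(\rho^*)f\big)=G:=Z-\na(br^2).
\]
Since $H^{m-1}$ is an algebra, $\|r^2\|_{X^{m-1}}\le C\|r\|_{X^{m-1}}^2\le C\eps^2$. Therefore $\|G\|_{L^2(H^{m-2})}\le C\eps^2$, by \eqref{prod} and \eqref{Z}. Lemma \ref{key} with $v=0$ and $\cH=H^{m-2}$ yields $\|f\|_{X^{m-2}}\le C\eps^2$, which is \eqref{w1}. Then \eqref{w2} follows from $W=G-\na(p'(\rho^*)f)$ and \eqref{prod}. Finally, \eqref{w3} follows from $J=Z-\na(cr)$, \eqref{rho1}, \eqref{first} and \eqref{Z}. \qed

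\section{The Euler-Maxwell system: Proof of Theorem \ref{T3}}\label{s6}

\subsection{The limit solution and the magnetic corrector}
Let $n=\rho^*-1$. We have $\dive E^*=-n$, $\na\times E^*=0$ and $\|\na E^*\|_s=\|n\|_s$. System \eqref{DD} can be written as
\[
\pa_tn+n=\dive V,\qquad V=\na p(\rho^*)+nE^*,
\]
and $\|V\|_0\le C\|\na n\|_0+\|n\|_{L^3}\|E^*\|_{L^6}\le C\|n\|_1$. By Duhamel's formula,
\[
\|E^*(t)\|_0=\|n(t)\|_{\dot H^{-1}}\le e^{-t}\|n(0)\|_{\dot H^{-1}}+C\int_0^te^{\tau-t}\|n(\tau)\|_1\,d\tau.
\]
With \eqref{A} and \eqref{B}, this bounds $E^*$ in $L^\infty(H^m)\cap L^2(H^m)$. Next, \eqref{DD} gives
\[
\pa_tE^*=-\Lambda^{-2}\na\dive q^*,\qquad
\pa_tq^*=\na\big(p'(\rho^*)\dive q^*\big)+E^*\dive q^*-\rho^*\pa_tE^*.
\]
From these formulas and the expression of $q^*$ in \eqref{DD}, we see that \eqref{qs} still holds and that $\|\pa_tE^*\|_{L^2(H^m)}\le C$.

Since $-nE^*=\dive(E^*\otimes E^*)-\frac12\na|E^*|^2$, the field $q^*$ differs from $\dive(E^*\otimes E^*)$ by a gradient. We define
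\[
B_1=-\Lambda^{-2}\na\times q^*=-\Lambda^{-2}\na\times\dive(E^*\otimes E^*).
\]
The first expression and the identity $\na\times\na\times{}=\na\dive-\Delta$ show that $\na\times B_1=\pa_tE^*-q^*$. The second is a bounded Fourier multiplier applied to $E^*\otimes E^*$, so that
\begin{equation}\label{B1}
\|B_1\|_{L^\infty(H^m)}\le C,\qquad
\|\pa_tB_1\|_{L^1(H^m)}\le C\|E^*\|_{L^2(H^m)}\|\pa_tE^*\|_{L^2(H^m)}\le C.
\end{equation}

\subsection{The error equations}
Keep $r$, $J$ and $c$ as in Section \ref{s4}, and set $e=E-E^*$ and $h=B-B^e-\eps B_1$. Then \eqref{err} holds with
\begin{equation}\label{FEM}
F=R-e-ne-rE,\qquad R=-\eps^2\dive(q\otimes u)-\eps q\times B.
\end{equation}
As in \eqref{F}, $\|R\|_{L^2(H^{m-1})}\le C\eps$. Maxwell's equations become
\begin{equation}\label{Max}
\pa_te-\eps^{-1}\na\times h=J,\qquad
\pa_th+\eps^{-1}\na\times e=-\eps\pa_tB_1,\qquad \dive e=-r.
\end{equation}
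The functions $q,e,h$ belong to $C(\R^+;H^m)\cap C^1(\R^+;H^{m-1})$, which justifies the computations below.

\subsection{Estimate of the electromagnetic field}
For $T<\infty$, let
\[
Y(T)^2=\sup_{0\le t\le T}\|(e,h)(t)\|_{m-1}^2+\int_0^T\|(e,r)\|_{m-1}^2\,dt.
\]

\begin{lemma}\label{field}
For every $T>0$,
\[
Y(T)+\|\na B\|_{L^2(0,T;H^{m-2})}\le C\big(\|(E_0-E_0^*,B_0-B^e)\|_{m-1}+\eps\big).
\]
\end{lemma}

\begin{proof}
Test $\na\times B=\eps\pa_tE-\eps q$ with $\na\times B$ in $H^{m-2}$. Since $\eps\pa_tB=-\na\times E=-\na\times e$,
\[
\|\na\times B\|_{m-2}^2=\eps\frac d{dt}\la\na\times e,B-B^e\ra_{m-2}+\|\na\times e\|_{m-2}^2-\eps\la q,\na\times B\ra_{m-2}.
\]
We integrate in time and use $\dive B=0$, \eqref{A} and \eqref{B} to get
\begin{equation}\label{curl}
\|\na B\|_{L^2(0,T;H^{m-2})}\le C\big(Y(T)+\eps\big).
\end{equation}

Next, test the momentum equation in \eqref{err} with $e$. Unmarked products and norms are those of $H^{m-1}$. By \eqref{Max},
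\[
\la J,e\ra=\frac12\frac d{dt}\|(e,h)\|^2+\eps\la\pa_tB_1,h\ra,\qquad \la\na(cr),e\ra=\la cr,r\ra.
\]
Hence
\begin{equation}\label{idEM}
\begin{aligned}
&\frac d{dt}\Big(\frac12\|(e,h)\|^2+\eps^2\la q,e\ra\Big)+\|e\|^2+\la cr,r\ra\\
&\qquad=\la R,e\ra-\eps\la\pa_tB_1,h\ra+\la q,\eps^2\pa_te\ra-\la ne+rE,e\ra.
\end{aligned}
\end{equation}
Integrate over $[0,t]$ with $t\le T$. The boundary values of $\eps^2\la q,e\ra$ and the first two terms on the right contribute at most $C\eps Y(T)$, by \eqref{A}, \eqref{B1} and the bound on $R$. Since $\eps^2\pa_te=\eps\na\times B+\eps^2(q-\pa_tE^*)$, the third term contributes at most $C\eps(Y(T)+\eps)$, by \eqref{dual} and \eqref{curl}.

For the remaining terms, put $\kappa=\|\na c\|+\|n\|+\|E\|$, which is bounded in $L^2(\R^+)$. Using \eqref{G2} with $s=m-2$ and $\|r\|_{m-2}\le C\|e\|$, we have
\[
\la cr,r\ra+\la ne+rE,e\ra\ge c_0\|r\|^2-C\kappa\|e\|\,\|(e,r)\|.
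\]
Altogether,
\[
Y(T)^2\le C\|(e,h)(0)\|^2+C\eps^2+CY(T)\Big(\eps+\Big(\int_0^T\kappa^2Y^2\,dt\Big)^{1/2}\Big).
\]
Young's inequality and Gr\"onwall's lemma give $Y(T)\le C(\|(e,h)(0)\|+\eps)$. The lemma follows from \eqref{B1} and \eqref{curl}.
\end{proof}

\subsection{Estimate of the density and the momentum}
Let $\mathcal I=\|(\rho_0-\rho_0^*,E_0-E_0^*,B_0-B^e)\|_{m-1}$. By \eqref{FEM} and Lemma \ref{field},
\[
\|F\|_{L^2(H^{m-1})}\le C\eps+C\|(e,r)\|_{L^2(H^{m-1})}\le C(\mathcal I+\eps).
\]
Estimate \eqref{dens} and Lemma \ref{mom} rely only on \eqref{A}, \eqref{err} and \eqref{qs}, which all hold here. They give
\[
\|r\|_{X^{m-1}}+\|q-q^*-q_I\|_{L^2(H^{m-1})}\le C(\mathcal I+\eps).
\]
Together with Lemma \ref{field} and $B-B^e=h+\eps B_1$, this is \eqref{rEM}. \qed

\end{document}
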